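\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm,centering]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\As}{(\mathbf A)}

\title{Bellman equations for non-symmetric L\'evy-type operators}
\author{Claude}
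\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $\partial_t u=\sup_a(\cL^a u+f^a)$, where $\cL^a$ are non-symmetric L\'evy-type operators with H\"older coefficients. No cancellation is assumed. We prove that the solution is unique and classical when the jumps have unbounded variation, and that classical solvability fails otherwise. This gives the Evans--Krylov theorem for arbitrary kernels comparable to $|z|^{-d-1}$. For such kernels we also show that the gradient need not be H\"older continuous, and that without convexity classical solutions need not exist.
\end{abstract}

\maketitle

\noindent{\bf AMS 2020 Mathematics Subject Classification}: Primary 35R09, 47G20; Secondary 35B65, 49L25, 60J35.

\noindent{\bf Keywords and phrases:} L\'evy-type operator, non-symmetric operator, internal drift, Bellman equation, Isaacs equation, Evans--Krylov theorem, semiconvexity.

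\section{Introduction}\label{sec:int}

A {\it L\'evy-type} operator without diffusion and killing has the form
\[
\cL v(x)=b(x)\cdot\nabla v(x)+\int_{\Rd}\delta v(x,z)\,N(x,dz)\,,
\]
where
\begin{equation}\label{def:delta}
\delta v(x,z):=v(x+z)-v(x)-\ind_{|z|<1}\,z\cdot\nabla v(x)\,.
\end{equation}
It describes a particle with velocity $b(x)$ and jump intensity $N(x,dz)$. If the coefficients are chosen by a controller, or are only known to lie in some set, then the equation $\partial_tu=\cL u$ is replaced by the {\it Bellman equation}
\begin{equation}\label{eq:intro}
\partial_tu=\sup_a\,(\cL^au+f^a)\,.
\end{equation}
The basic question is the same for both equations. Do rough coefficients determine a unique solution, and can the operators be applied to it?

Asymmetry of the jumps makes this question delicate at order one. Consider
\begin{equation}\label{def:one}
\cL v(x)=\int_{\Rd}\delta v(x,z)\,\frac{\kappa(x,z)}{|z|^{d+1}}\,dz\,,
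\end{equation}
with $\kappa$ bounded above, bounded away from zero and H\"older continuous in $x$. At scale $r$ this operator carries the {\it internal drift}
\[
\zeta^x_r=-\int_{r\le|z|<1}z\,\frac{\kappa(x,z)}{|z|^{d+1}}\,dz\,.
\]
In general $\zeta_r^x$ grows like $\log(1/r)$, so transport is stronger than the smoothing effect of the jumps. It is customary to exclude this by a {\it cancellation condition}, which makes $\zeta^x_r$ vanish or stay bounded. Minecki and Szczypkowski \cite{MS} removed that condition for the linear equation. They used the parametrix method to construct the semigroup and the unique weak fundamental solution for \eqref{def:one}.

We remove the cancellation condition for the fully non-linear equation \eqref{eq:intro}. For every family of operators \eqref{def:one} with uniform bounds, every H\"older exponent and every bounded uniformly continuous initial value, the equation has a unique solution, and it is classical for $t>0$. This is a special case of Theorem~\ref{thm:main}, which allows external drifts and more general jump measures. Among those measures, classical solvability holds exactly for the ones of unbounded variation (Theorem~\ref{thm:bv}).

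The resulting theory differs from the one with cancellation in two ways. With cancellation, solutions of translation invariant equations of order one have a H\"older continuous gradient. They are therefore classical whether or not the equation is convex. Without cancellation, the gradient can have only a logarithmic modulus of continuity, already for two controls on the line (Theorem~\ref{thm:log}). Moreover, convexity cannot be dropped: we construct an Isaacs equation in the plane with no classical solution (Theorem~\ref{thm:isaacs}).

The parametrix method is linear, so it is not available here. The known proofs of the Evans--Krylov theorem yield H\"older estimates, which are false by Theorem~\ref{thm:log}. What survives is a {\it one-sided} H\"older estimate. An average of translates of a solution is almost a supersolution. At a global minimum of the difference between the two, the drift term vanishes, whatever its size. This leads to $\delta u(t,x,z)\ge-C|z|^\sigma$ with $\sigma$ larger than the order of the operators. The equation then controls the positive part of $\delta u$.

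Let us describe earlier work. For linear operators with H\"older coefficients see Chen and Zhang \cite{CZ}, Jin \cite{Jin}, Szczypkowski \cite{Sz} and the references in \cite{MS}. Classical solvability of second order Bellman equations is due to Evans \cite{E} and Krylov \cite{K}. Caffarelli and Silvestre \cite{CS2} proved the non-local version for smooth symmetric kernels, and Serra \cite{Se} and Jin and Xiong \cite{JX} obtained Schauder estimates. The closest results are those of Chang-Lara and D\'avila \cite{CD2}, Dong and Zhang \cite{DZ}, and Dong, Jin and Zhang \cite{DJZ}. They allow non-symmetric kernels, but at order one they require a cancellation condition. For $C^{1,\gamma}$ estimates without convexity, under symmetry or cancellation, see \cite{CS1,CD1,Kr,Si2}.

Several ideas in the proofs have earlier sources. Bounding $\int|\delta u|$ through a one-sided estimate and the equation is a step in \cite{CS2}. Semiconvexity estimates were obtained by other methods in \cite{IL,Mou,CDV,RTW}. The gain from a single jump at an extremum appears in \cite{BL,Si1}, and estimates that do not see the drift are used for linear supercritical equations in \cite{CZZ}. Unbounded variation is known to be the threshold for shocks in the non-local Burgers equation \cite{DKSV}, see also \cite{ADV}. Building an equation around a prescribed singular function follows Nadirashvili and Vl\u adu\c t \cite{NV}.

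Section~\ref{sec:big} contains the assumptions, the results and examples. Section~\ref{sec:gen} develops the a priori estimates for general L\'evy measures. The main results are proved in Section~\ref{sec:proofs}. A regularized equation is solved in Appendix~\ref{sec:app}.

\subsection*{General notation}
We write $a\land b$ and $a\vee b$ for the minimum and the maximum, and $a_\pm=(\pm a)\vee0$. The open ball with centre $x$ and radius $r$ is $B(x,r)$, and $B_r=B(0,r)$. The spaces $C_b$ and $BUC$ consist of bounded continuous and bounded uniformly continuous functions on $\Rd$. For non-integer $s$, $C^s$ is the H\"older space of bounded functions. We fix a smooth even probability density $\varphi$ supported in $B_1$ and put $\varphi_r=r^{-d}\varphi(\cdot/r)$. Convolutions act in the space variable. We also fix a smooth $\psi\colon\Rd\to[0,1]$ with $\psi=0$ on $B_1$ and $\psi=1$ outside $B_2$. Constants $c,C$ may change from line to line.

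\section{Classical solutions without cancellation}\label{sec:big}

\subsection{Setting and assumptions}\label{sec:set}

Let $\nu\colon(0,\infty)\to[0,\infty)$ be non-increasing. We write $\nu(dz)=\nu(|z|)dz$, assume $\int(1\land|z|^2)\,\nu(dz)<\infty$, and put
\[
M(r):=\int_{r<|z|<1}|z|\,\nu(dz)\,.
\]
The jumps have {\it unbounded variation} if $M(0+)=\infty$. We consider the conditions
\begin{align}
\nu(r)&\le c_\nu\,\nu(2r)\,, && r\le1/2\,,\label{set:dbl}\\
c_\nu^{-1}r^{-\alpha}\le r^d\nu(r)&\le c_\nu\,r^{-\alpha'}\,, && r\le1\,,\label{set:ord}
\end{align}
where $0<\alpha\le\alpha'$ and $1\le\alpha'<2$. The index $a$ runs through an arbitrary non-empty set. The functions $\kappa^a$, $b^a$, $f^a$ are Borel, and for some $c_\kappa\ge1$, $\beta\in(0,1)$ and all $a,x,y,z$,
\begin{gather}
c_\kappa^{-1}\le\kappa^a(x,z)\le c_\kappa\,,\qquad|b^a(x)|\le c_\kappa\,,\qquad F:=\sup_a\|f^a\|_{C^\beta}<\infty\,,\label{set:bdd}\\
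|\kappa^a(x,z)-\kappa^a(y,z)|+|b^a(x)-b^a(y)|\le c_\kappa|x-y|^\beta\,.\label{set:hol}
\end{gather}
Given $\lambda\ge0$ we define
\begin{equation}\label{def:H}
\begin{aligned}
\cL^av(x)&:=b^a(x)\cdot\nabla v(x)+\int_{\Rd}\delta v(x,z)\,\kappa^a(x,z)\,\nu(dz)\,,\\
\cH v&:=\sup_a\,(\cL^av+f^a)-\lambda v\,.
\end{aligned}
\end{equation}
Our assumption is the following.

\medskip
\begin{itemize}
\item[$\As\colon$] \eqref{set:dbl}--\eqref{set:hol} hold and $\beta>\alpha'-\alpha$.
\end{itemize}
\medskip

\noindent
In particular, every $\beta>0$ is allowed when $\nu(r)=r^{-d-\alpha_0+o(1)}$ as $r\to0$, with $\alpha_0\in[1,2)$. We study the Cauchy problem
\begin{equation}\label{eq:main}
\partial_tu=\cH u\quad\text{in }(0,\infty)\times\Rd\,,\qquad u(0,\cdot)=g\,.
\end{equation}
All solutions, subsolutions and supersolutions are required to be bounded and continuous on $[0,T]\times\Rd$ for every $T$.

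\begin{definition}
A solution $u$ is {\it classical} if, for $t>0$, the derivatives $\partial_tu$ and $\nabla u$ exist and are continuous, the map $(t,x)\mapsto\delta u(t,x,\cdot)$ is continuous into $L^1(\nu)$, and the equation holds at every point. Classical subsolutions and supersolutions satisfy instead $\partial_tu\le\cH u$ and $\partial_tu\ge\cH u$, respectively.
\end{definition}

For a classical solution every $\cL^au$ is a continuous function given by an absolutely convergent integral.

\begin{definition}
A {\it test function} is a bounded function that is $C^1$ in $t$ and $C^2$ in $x$. We call $u$ a {\it viscosity subsolution} if $\partial_t\phi\le\cH\phi$ at $(t,x)$ whenever a test function $\phi$ satisfies $\phi(t,x)=u(t,x)$ and $\phi\ge u$ on $I\times\Rd$, for an open interval $I\ni t$. Supersolutions are defined by reversing the inequalities. A viscosity solution is both.
\end{definition}

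Classical solutions are viscosity solutions.

\subsection{Main results}\label{sec:main}

\begin{theorem}\label{thm:main}
Assume $\As$ and $M(0+)=\infty$. For every $g\in BUC$ the problem \eqref{eq:main} has a classical solution $u$, and $u$ is the only viscosity solution.

Let $T>0$ and $\alpha'<\sigma<2\land(\alpha+\beta)$. There is $C=C(d,\nu,\alpha,\alpha',\beta,\sigma,c_\kappa,\lambda,T)$ such that, with $N_t:=Ct^{-4/\alpha}(\|g\|_\infty+F)$, for all $t\in(0,T]$ and $x\in\Rd$,
\begin{align}
|\partial_tu(t,x)|+|\nabla u(t,x)|+\int_{\Rd}|\delta u(t,x,z)|\,\nu(dz)&\le N_t\,,\label{est:1}\\
-\delta u(t,x,z)&\le N_t\,|z|^\sigma\,,&&|z|<1\,,\label{est:2}\\
|\nabla u(t,x+z)-\nabla u(t,x)|&\le N_t/M(|z|^{1/2})\,,&&0<|z|<1\,.\label{est:3}
\end{align}
\end{theorem}

We write $S_tg:=u(t,\cdot)$.

\begin{corollary}\label{cor:sem}
Under the same assumptions $(S_t)_{t\ge0}$ is a strongly continuous semigroup of order preserving convex maps on $BUC$, and $\|S_tg_1-S_tg_2\|_\infty\le e^{-\lambda t}\|g_1-g_2\|_\infty$. If $\lambda>0$, then the stationary equation $\cH u=0$ has exactly one bounded viscosity solution, and it is classical.
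\end{corollary}

The next three results show what cannot be improved. In all of them $\lambda=0$. First, unbounded variation is necessary. Put $\cA v(x):=\int\delta v(x,z)\,\nu(dz)$.

\begin{theorem}\label{thm:bv}
Let $M(0+)<\infty$ and $\cH v=\cA v+|\partial_1v|$. There is a smooth $g$, bounded together with its derivatives, for which \eqref{eq:main} has no classical solution.
\end{theorem}

For the operators \eqref{def:one}, the modulus in \eqref{est:3} is $1/\log(1/|z|)$. It cannot be replaced by a power.

\begin{theorem}\label{thm:log}
Let $d=1$ and $\nu(r)=r^{-2}$. Take two controls, with $\kappa^\pm(z)=1\pm\frac12\operatorname{sgn}z$ and $b^\pm=0$. There are $f^+=f^-\in C^{1/4}$ and a stationary classical solution $u$ for which $u'(0)=0$ and $u'(x)$ is comparable to $[\log(1/x)]^{-3}$ as $x\to0^+$.
\end{theorem}

Finally, Theorem~\ref{thm:main} is false for {\it Isaacs operators}
\begin{equation}\label{def:isaacs}
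\cH v=\sup_a\inf_{a'}\,(\cL^{a,a'}v+f^{a,a'})\,.
\end{equation}

\begin{theorem}\label{thm:isaacs}
Let $d=2$ and $\nu(r)=r^{-3}$. There is an operator \eqref{def:isaacs} whose coefficients satisfy \eqref{set:bdd} and \eqref{set:hol} for every $\beta$, with $b^{a,a'}=0$ and $\kappa^{a,a'}$ independent of $x$, such that $\partial_tu=\cH u$ has a stationary viscosity solution $u\in C^1_c(\RR^2)$ with
\[
u(x)=\frac{x_1^2-x_2^2}{|x|\log(1/|x|)}\qquad\text{near the origin.}
\]
We have $\int|\delta u(0,z)|\,\nu(dz)=\infty$, and \eqref{eq:main} with $g=u$ has no classical solution.
\end{theorem}

\subsection{Examples}\label{sec:ex}

\begin{example}
Let $\nu(r)=r^{-d-1}$. Then $\alpha=\alpha'=1$ and $M(r)=c\log(1/r)$. Thus Theorem~\ref{thm:main} applies to every family of operators \eqref{def:one} satisfying \eqref{set:bdd} and \eqref{set:hol}.
\end{example}

\begin{example}
Let $\nu(r)=r^{-d-1}[\log(1/r)]^{-p}$ for small $r$, where $p\in\RR$, and let $\nu(1)>0$. Then $\As$ holds for every $\beta$. All the corresponding Bellman equations are classically solvable if and only if $p\le1$. For $0<p\le1$ this includes external drifts, although they are of higher order than the jump part.
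\end{example}

\begin{example}
The last two examples in \cite[Section~2.3]{MS} are profiles whose scaling indices oscillate between $3/4$ and $5/4$. Both have unbounded variation and satisfy \eqref{set:dbl}. By Stirling's formula, $r^d\nu(r)$ equals $r^{-1+o(1)}$ for the first and $r^{-13/12+o(1)}$ for the second. Hence Theorem~\ref{thm:main} applies to both, with every $\beta>0$.
\end{example}

\begin{remark}
The exponent $4/\alpha$ is not optimal. We do not prove interior estimates in domains or pointwise bounds for heat kernels. For a single operator, the class in \cite{MS} contains jump measures that are not covered here, for instance those of bounded variation.
\end{remark}

\section{General approach}\label{sec:gen}

In this section $\nu(dz)$ is replaced, in \eqref{def:H} and in the definitions, by an arbitrary L\'evy measure $\mu$. We assume \eqref{set:bdd} and \eqref{set:hol}, and put
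\[
[v](x):=|\nabla v(x)|+\int_{\Rd}|\delta v(x,z)|\,\mu(dz)\,.
\]

\subsection{Comparison}

Let $[v](y)$ and $[w](x)$ be finite, and let $W(z):=\delta v(y,z)-\delta w(x,z)$. Subtracting the expressions for each index $a$ gives
\begin{equation}\label{eq:ell}
c_\kappa^{-1}\int W_+\,d\mu-c_\kappa\int W_-\,d\mu-\mathcal E\le\cH v(y)-\cH w(x)\le c_\kappa\int W_+\,d\mu+\mathcal E\,,
\end{equation}
where
\[
\mathcal E:=c_\kappa|\nabla v(y)-\nabla w(x)|+\lambda|v(y)-w(x)|+|x-y|^\beta\big(F+c_\kappa[w](x)\big)\,.
\]
The inequalities \eqref{eq:ell} and the next lemma hold also for \eqref{def:isaacs}.

\begin{lemma}\label{lem:comp}
Let $v$ be a viscosity subsolution and $u$ a viscosity supersolution. If one of them is classical, then $v-u\le m_0:=\sup\,(v(0,\cdot)-u(0,\cdot))_+$.
\end{lemma}

\begin{proof}
The two cases are symmetric, so let $u$ be classical. Fix $T,\eps>0$. Let $L$ be the sum of the suprema of $|u|$ and $|v|$ on $[0,T]\times\Rd$, and put $\psi_R=L\psi(\cdot/R)$. For all large $R$ we have $c_\kappa[\psi_R]\le\eps/(2T^2)$ on $\Rd$.

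Suppose that $v-u-\psi_R-\eps/(T-t)$ exceeds $m_0$ somewhere in $[0,T)\times\Rd$, and let $u^\eta=\varphi_\eta*u$. For small $\eta$, the function $v-u^\eta-\psi_R-\eps/(T-t)$ has a maximum larger than $m_0$. It is attained in a compact subset of $(0,T)\times\Rd$ that does not depend on $\eta$. At the point of maximum, since $\lambda\ge0$,
\[
\partial_tu^\eta+\eps/T^2\le\cH u^\eta+\eps/(2T^2)\,.
\]
By \eqref{eq:ell} and the continuity of $\delta u$ into $L^1(\mu)$, we have $\partial_tu^\eta-\cH u^\eta\to\partial_tu-\cH u\ge0$ locally uniformly. This is a contradiction. Let $R\to\infty$ and then $\eps\to0$.
\end{proof}

\subsection{A minimum principle}

For the rest of the section we suppose that
\begin{equation}\label{hyp}
\mu(dz)\ge c_\mu^{-1}\ind_{|z|<1}\,\frac{dz}{|z|^{d+\alpha}}\,,\qquad
\int(1\land|z|^\theta)\,\mu(dz)\le c_\mu\,,\qquad
1<\theta<\sigma<2\land(\alpha+\beta)\,.
\end{equation}
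Constants depend only on $d,\alpha,\beta,\theta,\sigma,c_\mu,c_\kappa,\lambda$. The next lemma turns a lower bound for local averages into a pointwise one.

\begin{lemma}\label{lem:min}
Let $w\in C^1([t_0,t_1];C_b)$, with $[w(t,\cdot)]$ finite everywhere. Let $r\in(0,1]$ and $K,E\ge0$. Suppose that on $[t_0,t_1]\times\Rd$,
\[
\varphi_r*w\ge-K\,,\qquad\text{and}\qquad\partial_tw\ge\inf_a\cL^aw-E\quad\text{wherever }w<0\,.
\]
Then
\[
w(t,x)\ge-K-Cr^\alpha E-Cr^2\|w(t_0,\cdot)\|_\infty\,,\qquad t_0+r^{\alpha/2}\le t\le t_1\,.
\]
\end{lemma}

\begin{proof}
The function $m(t):=\sup w(t,\cdot)_-$ is Lipschitz. Fix a point of differentiability $t$ with $m(t)>0$, and let $0<\eta<m(t)$. Choose $x_0$ with $w(t,x_0)<-m(t)+\eta$. Then $\tilde w:=w(t,\cdot)+\eta\psi(\cdot-x_0)$ attains its global minimum at some $x$, and $w(t,x)<-m(t)+\eta<0$. We have $\nabla\tilde w(x)=0$ and $\delta\tilde w(x,\cdot)\ge0$. By \eqref{hyp}, for every $a$,
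\[
\cL^a\tilde w(x)\ge k\big(\varphi_r*\tilde w(x)-\tilde w(x)\big)\,,\qquad k:=cr^{-\alpha}\,.
\]
Hence $\partial_tw(t,x)\ge k(m(t)-K)-E-C(1+k)\eta$. For $h>0$ we have
\[
-m(t-h)\le w(t-h,x)=w(t,x)-h\,\partial_tw(t,x)+o(h)\,,
\]
with $o(h)$ uniform in $x$. Letting $\eta\to0$ and then $h\to0$ gives $m'\le-k(m-K)+E$. This also holds at points of differentiability where $m=0$. Therefore
\[
m(t)\le K+E/k+e^{-k(t-t_0)}m(t_0)\,.
\]
Finally, $\exp(-cr^{-\alpha/2})\le Cr^2$.
\end{proof}

We also use an elementary fact. Let $s>1$, and let $G$ be differentiable at $0$ and satisfy $G(h)+G(0)-2G(h/2)\ge-Sh^s$ for $0<h\le h_0$. Then
\begin{equation}\label{eq:dyadic}
G(h)-G(0)-hG'(0)\ge-C_s\,Sh^s\,,\qquad0<h\le h_0\,.
\end{equation}
Indeed, the difference quotient at $h/2$ exceeds the one at $h$ by at most $Sh^{s-1}$, and we sum over $h,h/2,h/4,\dots$.

\subsection{One-sided estimates}

\begin{proposition}\label{prop:apriori}
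Assume \eqref{hyp} and $F\le1$. Let $T\ge1$, and let $u\in C^1([0,T];C_b)$ be a classical solution on $[0,T]$ such that $|u|\le1$ and $[u(t,\cdot)](x)$ is bounded. Then for $t\in(0,T]$ and $|z|<1$,
\begin{equation}\label{eq:ap1}
|\partial_tu|+[u(t,\cdot)]\le C(1\land t)^{-4/\alpha}\,,\qquad
\delta u(t,x,z)\ge-C(1\land t)^{-4/\alpha}|z|^\sigma\,.
\end{equation}
Let $\gamma:=(1-\theta/\sigma)/2$. For every $t_0\in(0,1/2)$ there is $C_{t_0}$ such that
\begin{equation}\label{eq:ap2}
\partial_tu(t,x)\le\partial_tu(t',x)+C_{t_0}(t'-t)^\gamma\,,\qquad t_0\le t<t'\le T-t_0\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $A(t)$ be the supremum of $[u(s,\cdot)](x)$ over $[t,T]\times\Rd$. We proceed in five steps.

\medskip
\noindent{\it Step 1. Averages of translates.}
Let $U(s,x)=\sum_ip_i\,u(s+s_i,x+h_i)$ be a finite convex combination with $|h_i|\le\rho$ and $s+s_i\in[t,T]$. Put $E=\rho^\beta(1+c_\kappa A(t))$. By \eqref{set:hol}, for every $a$,
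\[
\partial_sU\ge\cL^aU+f^a-\lambda U-E\,.
\]
We take the supremum over $a$ and subtract the equation for $u$. The function $w=U-u$ then satisfies
\begin{equation}\label{eq:w}
\partial_sw\ge\inf_a\cL^aw-E\qquad\text{wherever }w<0\,.
\end{equation}
This is the only place where convexity of the equation is used.

\medskip
\noindent{\it Step 2. Semiconvexity in space.}
We claim that for $t>0$, $\tau\in(0,1]$, $s\in[t+\tau,T]$ and $|z|<1$,
\begin{equation}\label{eq:S}
\delta u(s,x,z)\ge-S|z|^\sigma\,,\qquad S:=C\big(\tau^{-4/\alpha}+A(t)\big)\ge1\,.
\end{equation}
Let $\omega(t,\rho)$ be the supremum of $u(s,x)-\sum_ip_iu(s,x+h_i)$ over $(s,x)\in[t,T]\times\Rd$ and over all finite convex combinations with $|h_i|\le\rho$ and $\sum_ip_ih_i=0$. Clearly $0\le\omega\le2$.

Fix such a combination, let $w=U-u$, and let $\rho\le r\le1$. Fix also $(s,x)$, and let $\Gamma$ be the convex envelope of $u(s,\cdot)$ on the closure of $B(x,2r)$. By the definition of $\omega$, the function $G:=u(s,\cdot)-\Gamma$ satisfies $0\le G\le\omega(t,4r)$ there. Extend $G$ by zero. Convexity of $\Gamma$ and Taylor's formula for $\varphi_r*G$ give
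\[
\varphi_r*w(s,x)\ge\sum_ip_i\,\varphi_r*G(x+h_i)-\varphi_r*G(x)\ge-C(\rho/r)^2\,\omega(t,4r)\,.
\]
Since $r^\alpha\rho^\beta\vee r^2\le r^\sigma$, Lemma~\ref{lem:min} and \eqref{eq:w} yield
\begin{equation}\label{eq:rec}
\omega(t+r^{\alpha/2},\rho)\le C_1(\rho/r)^2\,\omega(t,4r)+C_1r^\sigma(1+A(t))\,.
\end{equation}

Choose $q\le1/4$ with $q^{\alpha/2}\le1/2$ and $16C_1q^2\le q^\sigma/2$. Put
\[
R_n=q^n(\tau/2)^{2/\alpha}\,,\qquad t^{(n)}=t+\sum_{j<n}R_j^{\alpha/2}\le t+\tau\,,\qquad\xi_n=R_n^{-\sigma}\,\omega(t^{(n)},R_n)\,.
\]
Applying \eqref{eq:rec} at time $t^{(n)}$, with $r=R_n/4$ and $\rho=R_{n+1}$, we get $\xi_{n+1}\le\xi_n/2+C(1+A(t))$. Also $\xi_0\le2R_0^{-\sigma}\le C\tau^{-4/\alpha}$. Since $\omega$ is monotone and bounded by $2$,
\[
\omega(t+\tau,\rho)\le C\big(\tau^{-4/\alpha}+A(t)\big)\rho^\sigma\,,\qquad\rho>0\,.
\]
Now \eqref{eq:S} follows from \eqref{eq:dyadic}.

\medskip
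\noindent{\it Step 3. The gradient and the negative part.}
Take $z$ in \eqref{eq:S} in the direction of $\nabla u$, with $|z|=S^{-1/\sigma}/2$. This gives $|\nabla u|\le6S^{1/\sigma}$. For $|z|<1$ and $y=S^{1/\sigma}|z|$ we then have
\[
(\delta u)_-\le y^\sigma\land(2+6y)\le8y^\theta\,.
\]
Consequently
\begin{equation}\label{eq:neg}
|\nabla u|+\int(\delta u)_-\,d\mu\le CS^{\theta/\sigma}\qquad\text{on }[t+\tau,T]\times\Rd\,.
\end{equation}
The right-hand side is sublinear in $A(t)$.

\medskip
\noindent{\it Step 4. The positive part.}
By \eqref{eq:neg} and the equation, on $[t+\tau,T]\times\Rd$,
\begin{equation}\label{eq:two}
c_\kappa^{-1}\int(\delta u)_+\,d\mu-CS^{\theta/\sigma}\le\partial_tu\le c_\kappa\int\delta u\,d\mu+CS^{\theta/\sigma}\,.
\end{equation}
Let $t+2\tau<T$ and $r=\tau^{2/\alpha}$. Convolution commutes with $\delta$, so the upper bound gives
\[
\varphi_r*\partial_tu\le C(r^{-2}+S^{\theta/\sigma})\,.
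\]
We apply Lemma~\ref{lem:min} to $w(s,\cdot)=u(s-h,\cdot)-u(s,\cdot)$ on $[t+\tau+h,T]$. Here $E=0$ by \eqref{eq:w}, $K=Ch(r^{-2}+S^{\theta/\sigma})$, and $|w|\le Ch(1+A(t))$. Dividing by $h$ and letting $h\to0$ we obtain
\[
\partial_tu\le C\big(r^{-2}+S^{\theta/\sigma}+r^2A(t)\big)\qquad\text{on }[t+2\tau,T]\times\Rd\,.
\]
Together with \eqref{eq:neg} and the lower bound in \eqref{eq:two}, this gives
\[
A(t+2\tau)\le C\big(\tau^{-4/\alpha}+A(t)^{\theta/\sigma}+\tau^{4/\alpha}A(t)\big)\,.
\]
We replace $(t,\tau)$ by $(t/2,t/4)$ and use Young's inequality. There is a constant $t_*\le1/2$ such that
\[
A(t)\le2^{-1-4/\alpha}A(t/2)+Ct^{-4/\alpha}\,,\qquad t\le t_*\,.
\]
The supremum of $t^{4/\alpha}A(t)$ over $(0,t_*]$ is finite, so it is at most $2C$. The monotonicity of $A$, the equation and \eqref{eq:S} now give \eqref{eq:ap1}.

\medskip
\noindent{\it Step 5. Semiconvexity in time.}
In this step all times are at least $t_0/4$, and constants depend on $t_0$. Let $r\le1$ and $|z|<1$. Since $|\delta u|=\delta u+2(\delta u)_-$, \eqref{eq:ap1} implies
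\begin{equation}\label{eq:avg}
\varphi_r*|\delta u(s,\cdot,z)|\le Cr^{-2}|z|^\sigma\,.
\end{equation}
Let $0<h\le t_0/4$ and $v=u(s+h,\cdot)-u(s,\cdot)$, so that $|v|\le Ch$. We use \eqref{eq:avg} with $z$ equal to $h^{1/\sigma}$ times a coordinate vector, and get $\varphi_r*|\nabla v|\le Cr^{-2}h^{1-1/\sigma}$. Hence
\[
\varphi_r*|\delta v(\cdot,z)|\le Cr^{-2}\Big(|z|^\sigma\land\big(h+h^{1-1/\sigma}|z|\big)\Big)\le Cr^{-2}h^{2\gamma}|z|^\theta\,,\qquad|z|<1\,.
\]
By the equation and \eqref{eq:ell},
\[
\varphi_r*|\partial_tu(s+h,\cdot)-\partial_tu(s,\cdot)|\le Cr^{-2}h^{2\gamma}\,.
\]

Let $w(t,\cdot)=\frac12\big(u(t+h,\cdot)+u(t-h,\cdot)\big)-u(t,\cdot)$ on $[t_0/2,T-h]$. Integrating the last estimate in $s$ gives $\varphi_r*w\ge-Cr^{-2}h^{1+2\gamma}$. Moreover $|w|\le Ch$, and \eqref{eq:w} holds with $E=0$. Lemma~\ref{lem:min} with $r=h^{\gamma/2}$ shows that $w\ge-Ch^{1+\gamma}$ for $t\ge3t_0/4$, if $h$ is small. By \eqref{eq:dyadic}, for $t\in[t_0,T-t_0]$ and small $h$ of either sign,
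\[
u(t+h,x)\ge u(t,x)+h\,\partial_tu(t,x)-C|h|^{1+\gamma}\,.
\]
Adding these inequalities at $t$ and at $t'$ proves \eqref{eq:ap2} for small $t'-t$. For the remaining values it follows from \eqref{eq:ap1}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

In Sections~\ref{sec:approx} and~\ref{sec:equation} the assumptions of Theorem~\ref{thm:main} hold. We fix exponents
\[
\alpha'<\theta_0<\theta_1<\theta<\sigma\,.
\]

\subsection{Approximation}\label{sec:approx}

Let $\cB v(x):=\int\delta v(x,z)|z|^{-d-\theta_1}dz$ and $\cH_n:=\cH+n^{-1}\cB$. Then $\cH_n$ has the form \eqref{def:H}, with
\[
\mu_n(dz)=\big(\nu(|z|)+n^{-1}|z|^{-d-\theta_1}\big)dz\,,\qquad
\kappa^a_n(x,z)=\frac{\kappa^a(x,z)\nu(|z|)+n^{-1}|z|^{-d-\theta_1}}{\nu(|z|)+n^{-1}|z|^{-d-\theta_1}}\,.
\]
The conditions \eqref{set:bdd}, \eqref{set:hol} and \eqref{hyp} hold uniformly in $n$. Put $g_n=\varphi_{1/n}*g$. By Lemma~\ref{lem:reg}, the problem $\partial_tu_n=\cH_nu_n$, $u_n(0,\cdot)=g_n$ has a solution with the regularity required in Proposition~\ref{prop:apriori}. Lemma~\ref{lem:comp} gives
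\begin{equation}\label{eq:init}
|u_n|\le\|g\|_\infty+tF\,,\qquad|u_n-g_m|\le\|g_n-g_m\|_\infty+t\sup_k\|\cH_kg_m\|_\infty\,.
\end{equation}
We apply Proposition~\ref{prop:apriori} after dividing $u_n$ and $f^a$ by a common constant. It follows that $u_n$ satisfies \eqref{est:1}, \eqref{est:2} and \eqref{eq:ap2}, uniformly in $n$.

From now on, constants are independent of $n$ and locally uniform in $t>0$. Let
\[
p=\nabla u_n(t,x)-\nabla u_n(s,y)\,,\qquad\rho^2=|t-s|+|x-y|<1\,.
\]
By \eqref{def:delta} and \eqref{est:1}, for $|z|<1$,
\[
|z\cdot p|\le|\delta u_n(t,x,z)|+|\delta u_n(s,y,z)|+2N_{t\land s}\,\rho^2\,.
\]
Integrating against $\nu$ over $\rho<|z|<1$ gives
\begin{equation}\label{eq:grad}
|p|\,M(\rho)\le CN_{t\land s}\,.
\end{equation}
Since $M(0+)=\infty$, the gradients $\nabla u_n$ are equicontinuous. Along a subsequence, $u_n\to u$ and $\nabla u_n\to\nabla u$ locally uniformly in $(0,\infty)\times\Rd$. By \eqref{eq:init}, $u(t,\cdot)\to g$ uniformly as $t\to0$.

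By Fatou's lemma and \eqref{eq:grad}, the limit $u$ satisfies \eqref{est:1}--\eqref{est:3}. For the moment, the bound on $\partial_tu$ is understood as a Lipschitz bound.

\subsection{The equation at every point}\label{sec:equation}

The estimate \eqref{est:1} does not yet prevent a part of the integral of $\delta u$ from concentrating at $z=0$ in a limit. We now exclude this.

\begin{lemma}\label{lem:lsc}
If $(t_n,x_n)\to(t,x)$ and $t>0$, then
\[
\liminf_n\partial_tu_n(t_n,x_n)\ge\cH u(t,x)\qquad\text{and}\qquad\liminf_n\cH u(t_n,x_n)\ge\cH u(t,x)\,.
\]
\end{lemma}

\begin{proof}
The functions $W_n=\delta u_n(t_n,x_n,\cdot)-\delta u(t,x,\cdot)$ tend to zero pointwise. By \eqref{est:2},
\[
(W_n)_-\le|\delta u(t,x,z)|+C(1\land|z|^\sigma)\,.
\]
Hence $\int(W_n)_-\,d\nu\to0$. Also $\cB u_n\ge-C$, because $\sigma>\theta_1$. The first claim follows from \eqref{eq:ell}. The second is proved in the same way, with $u$ in place of $u_n$.
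\end{proof}

Put $D_hu(t,x):=(u(t+h,x)-u(t,x))/h$.

\begin{lemma}\label{lem:touch}
For all $t>0$ and $x\in\Rd$ we have $\liminf_{h\to0^+}D_hu(t,x)\le\cH u(t,x)$.
\end{lemma}

\begin{proof}
We may take $x=0$. Define
\[
v(z):=u(t,z)-u(t,0)-z\cdot\nabla u(t,0)\,,\qquad e(s):=(s\land1)+\sup_{|z|\le2s}|\nabla v(z)|\,.
\]
The function $e$ is bounded and non-decreasing, and $e(0+)=0$.

\medskip
\noindent{\it Step 1.} We claim that
\begin{equation}\label{eq:dini}
\int_{\Rd}(1\land|z|)\,e(|z|)\,\nu(dz)<\infty\,.
\end{equation}
Let $s<1/8$ and $|y|\le2s$, and let $\mathbf n$ be a unit vector in the direction of $\nabla v(y)$. For $z\in B(5s\mathbf n,s)$ we use \eqref{est:2} at $y$ and at $0$ to get
\[
v(z)\ge v(y)+\nabla v(y)\cdot(z-y)-Cs^\sigma\ge2s|\nabla v(y)|-Cs^\sigma\,.
\]
Averaging over $z$ gives
\[
s\,e(s)\le Cs^{-d}\int_{4s<|z|<6s}|v(z)|\,dz+Cs^\sigma\,.
\]
By \eqref{set:dbl}, $\nu(s)\le C\nu(|z|)$ in this integral. We multiply by $s^{d-1}\nu(s)$ and integrate over $s<1/8$. Since $v=\delta u(t,0,\cdot)$ on $B_1$, the result is finite by \eqref{est:1} and \eqref{set:ord}. This proves \eqref{eq:dini}.

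\medskip
\noindent{\it Step 2.} There is a sequence $s=s_k\to0$ along which
\begin{equation}\label{eq:seq}
\frac{e(s)}s\int_{|z|<s}|z|^2\,\nu(dz)\longrightarrow0\,.
\end{equation}
Indeed, choose $s_k\le1/k$ at which the bounded function $r^{d+\alpha'}\nu(r)$ is at least half of its supremum over $(0,1/k]$. As $\alpha'<2$, the integral in \eqref{eq:seq} is then at most $Cs^{d+2}\nu(s)$. By \eqref{set:dbl} and \eqref{eq:dini},
\[
e(s)s^{d+1}\nu(s)\le C\int_s^{2s}e(r)r^d\nu(r)\,dr\longrightarrow0\,.
\]

\medskip
\noindent{\it Step 3.} Let $p$ be the lower limit in the statement, and let $p'<p$. Let $C_0$ be a Lipschitz constant of $u$ in time near $t$. Fix $L$ such that $L>C_0+|p'|+2$ and $L>1/(p-p')$. For small $s$ put
\[
H=s\,e(s)\,,\qquad Q=L\,e(s)/s\,.
\]
On the set $0\le h\le H$, $|y|\le2s$ consider
\[
\Phi(h,y):=u(t+h,y)-u(t,0)-y\cdot\nabla u(t,0)-Q|y|^2-p'h\,.
\]
Since $|v(y)|\le e(s)|y|$ there, we have
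\[
\Phi(0,y)\le\frac H{4L}\,,\qquad\Phi(h,y)\le(C_0+|p'|+2-L)H<0\quad\text{if }|y|\ge s\,.
\]
On the other hand, $\Phi(H,0)\ge(p-p')H/2>H/(2L)$ for small $s$.

Replace $u(t+h,y)$ by $u_n(t+h,y)$ in $\Phi$. For large $n$ the new function attains its maximum at a point with $h_n>0$ and $|y_n|<s$. At $(t+h_n,y_n)$ we have
\[
\partial_tu_n\ge p'\,,\qquad|\nabla u_n-\nabla u(t,0)|\le2Le(s)\,,\qquad\delta u_n\le Q|z|^2\quad\text{for }|z|<s\,.
\]
The last inequality and \eqref{est:2} show that $n^{-1}\cB u_n\to0$ at these points. They also justify dominated convergence in \eqref{eq:ell}. Passing to a subsequence, we find $h\in[0,H]$ and $|y|\le s$ such that, at $(t+h,y)$,
\begin{equation}\label{eq:touch}
\cH u\ge p'\,,\qquad|\nabla u-\nabla u(t,0)|\le2Le(s)\,,\qquad\delta u\le Q|z|^2\quad\text{for }|z|<s\,.
\end{equation}

\medskip
\noindent{\it Step 4.} Let $W=\delta u(t+h,y,\cdot)-\delta u(t,0,\cdot)$. For $|z|<s$ we have $W\le Q|z|^2+C|z|^\sigma$. For $|z|\ge s$,
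\begin{align*}
W(z)&\le2C_0H+|v(y+z)-v(z)|+|v(y)|+2Le(s)|z|\ind_{|z|<1}\\
&\le Cs\,e(|z|)+Ce(s)(1\land|z|)\,.
\end{align*}
The last expression tends to zero with $s$. On $|z|\ge s$ it is dominated by a multiple of the integrand in \eqref{eq:dini}. Together with \eqref{eq:seq}, this gives $\int W_+\,d\nu\to0$ along $s_k$. Now \eqref{eq:ell} and \eqref{eq:touch} yield $p'\le\cH u(t,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The mean value theorem for $u_n$ and the first part of Lemma~\ref{lem:lsc} give $D_hu(t,x)\ge\inf_{|s-t|\le|h|}\cH u(s,x)$. By the second part,
\[
\liminf_{h\to0}D_hu(t,x)\ge\cH u(t,x)\,.
\]
Since $D_hu_n(t,x)=\int_0^1\partial_tu_n(t+\tau h,x)\,d\tau$, the inequality \eqref{eq:ap2} gives, for small $H$,
\begin{equation}\label{eq:mono}
D_hu(t,x)\le D_Hu(t,x)+CH^\gamma\,,\qquad0<|h|\le H\,.
\end{equation}
By Lemma~\ref{lem:touch} it follows that $\limsup_{h\to0}D_hu(t,x)\le\cH u(t,x)$. Thus $\partial_tu$ exists and equals $\cH u$ at every point.

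The function $\partial_tu$ is lower semicontinuous by Lemma~\ref{lem:lsc}. By \eqref{eq:mono} it is locally the infimum of the continuous functions $D_Hu+CH^\gamma$. Hence it is continuous.

Let $(s,y)\to(t,x)$ and $W=\delta u(s,y,\cdot)-\delta u(t,x,\cdot)$. As in Lemma~\ref{lem:lsc}, $\int W_-\,d\nu\to0$. Since $\cH u=\partial_tu$ is continuous, the first inequality in \eqref{eq:ell} gives $\int W_+\,d\nu\to0$. So $u$ is a classical solution. The estimates were obtained in Section~\ref{sec:approx}, and uniqueness follows from Lemma~\ref{lem:comp}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sem}]
We have $S_tg\in BUC$ by \eqref{est:1}. Uniqueness gives the semigroup property, and \eqref{eq:init} gives strong continuity at zero. If $u$ is a solution, then so is $u+ce^{-\lambda t}$. A convex combination of classical solutions is a classical supersolution. Hence Lemma~\ref{lem:comp} gives monotonicity, the contraction estimate and convexity.

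If $\lambda>0$, then $S_1$ has a unique fixed point. Every $S_t$ commutes with $S_1$, so it fixes the same point, which is thus a stationary classical solution $u$. Any bounded stationary viscosity solution lies between $u\pm ce^{-\lambda t}$ for some $c$ and all $t$, so it equals $u$.
\end{proof}

\subsection{Jumps of bounded variation}

\begin{proof}[Proof of Theorem~\ref{thm:bv}]
Let $G\colon\RR\to[0,1]$ be smooth and even, with $G(0)=0$ and $G=1$ outside $(-1,1)$. Put $g(x)=G(x_1/R)$, and suppose that $u$ is a classical solution. By Lemma~\ref{lem:comp}, $0\le u\le1$, $u$ is even in $x_1$, and $|\nabla u|\le C/R$. The compensator in $\cA$ integrates to zero, so
\[
R\,|\cA u|\le\eta(R):=\int(C|z|\land R)\,\nu(dz)\,.
\]
Since $M(0+)<\infty$, we have $\eta(R)\to0$ as $R\to0$. As $\partial_1u(t,0)=0$, the equation gives $u(R,0)\le\eta(R)$. On the other hand,
\[
\frac d{dt}\,u\big(t,(R-t,0,\dots,0)\big)=\partial_tu-\partial_1u\ge\cA u\,,
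\]
so $u(R,0)\ge1-\eta(R)$. This is impossible for small $R$.
\end{proof}

\subsection{A gradient that is not H\"older continuous}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Put $\cT v(x)=\int\delta v(x,z)\operatorname{sgn}(z)z^{-2}dz$. Then $\cL^\pm=\cA\pm\frac12\cT$.

\medskip
\noindent{\it Step 1. Powers.}
Let $0<x<1/2$, $0<s\le1/2$ and $\ell=\log(1/x)$. Define
\[
I_\pm(s,x):=\int_0^1\big(|x\pm z|^{1+s}-x^{1+s}\mp(1+s)x^sz\big)\frac{dz}{z^2}\,.
\]
For $z>x$ write $|x\pm z|^{1+s}-x^{1+s}=z^{1+s}+Y_\pm$, where $|Y_\pm|\le Cxz^s$. By scaling, both the part of $I_\pm$ over $(0,x)$ and $\int_x^\infty Y_\pm z^{-2}dz$ are multiples of $x^s$. Therefore
\begin{equation}\label{eq:I}
I_\pm(s,x)=\frac{1-x^s}s\mp(1+s)\,\ell x^s+\gamma_\pm(s)x^s-\int_1^\infty Y_\pm\,\frac{dz}{z^2}\,,
\end{equation}
with $\gamma_\pm$ continuous on $[0,1/2]$. The last integral vanishes at $x=0$ and is Lipschitz in $x$, uniformly in $s$.

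\medskip
\noindent{\it Step 2. Superposition.}
Let $\gamma_0=\frac12\gamma_++\frac32\gamma_-$ and
\[
m_0(s):=s^2\exp\Big(-\int_0^s\frac{2+\gamma_0(t)}{1+t}\,dt\Big)\,,\qquad\text{so that}\qquad m_0'=\frac{2/s-\gamma_0}{1+s}\,m_0\,.
\]
Let $m$ be $m_0$ times a smooth non-negative cutoff that equals $1$ on $[0,1/4]$ and vanishes near $1/2$. Take an even $\chi\in C_c^\infty(\RR)$ with $\chi=1$ on $[-2,2]$, and put
\[
u(x):=\chi(x)\int_0^{1/2}\frac{|x|^{1+s}}{1+s}\,m(s)\,ds\,.
\]
Then $u'(0)=0$, and $u'(x)=\int e^{-s\ell}m(s)\,ds$ is comparable to $\ell^{-3}$. Moreover, $|\delta u(x,z)|\le C|z|[\log(1/|z|)]^{-3}$ for $|z|<1/2$ and all $x\in\RR$. So $\delta u$ is continuous into $L^1(\nu)$.

Integration by parts gives $\int\ell x^sm\,ds=\int x^sm'\,ds$. Jumps with $|z|\ge1$ contribute a Lipschitz function. Hence \eqref{eq:I} shows that, up to a Lipschitz function on $(0,1/2)$,
\[
\cL^-u(x)=\int_0^{1/2}\Big(m'(s)-\frac{2/s-\gamma_0(s)}{1+s}\,m(s)\Big)x^s\,ds\,.
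\]
The bracket vanishes for $s\le1/4$. Thus $\cL^-u$ is H\"older continuous of order $1/4$ on $[0,1/2]$.

By \eqref{eq:I} again, $\cT u(x)=-2\ell u'(x)+O(u'(x))+O(x)$, which is negative for small $x>0$. There $\cL^+u\vee\cL^-u=\cL^-u$. The function $\cL^+u\vee\cL^-u$ is even and bounded, and it is Lipschitz away from the origin. So $f^\pm:=-(\cL^+u\vee\cL^-u)$ belongs to $C^{1/4}$, and $\cH u=0$.
\end{proof}

\subsection{An Isaacs equation without a classical solution}

We use polar coordinates $(r,\vartheta)$ and write $\ell=\ell(r)=\log(1/r)$. Let $\chi$ be smooth, with $\chi=1$ on $[0,1/4]$ and $\chi=0$ on $[1/2,\infty)$. Define
\[
u:=\chi(r)\,\frac r\ell\,\cos2\vartheta\,.
\]
Then $u\in C^1_c(\RR^2)$, and $u$ is smooth away from the origin. The next lemma says that changes of $\cA u$ can be compensated by a drift of size $\ell$. This is the size of the internal drift.

\begin{lemma}\label{lem:saddle}
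The function $\cA u$ is bounded on $B_{1/4}\setminus\{0\}$. If $x,y\in B_{1/16}\setminus\{0\}$, $r=|x|\vee|y|$ and $\ell=\ell(r)$, then
\[
|\cA u(x)-\cA u(y)|\le C\ell\,|\nabla u(x)-\nabla u(y)|\,,\qquad|x-y|\le Cr\ell^3\,|\nabla u(x)-\nabla u(y)|\,.
\]
\end{lemma}

\begin{proof}
{\it Step 1.} A radial dyadic partition of unity gives $u(x)=\sum_{j\ge1}j^{-1}2^{-j}U_j(2^jx)$. The functions $U_j$ are bounded in $C^4$, are supported in $1/2\le|x|\le2$, and have mean zero on circles centred at the origin. So $\cA U_j(0)=0$, and
\[
|\cA U_j(x)|+|x|\,|\nabla\cA U_j(x)|\le C(|x|\land|x|^{-3})\,.
\]
By scaling, $\cA u(x)=\sum_jj^{-1}(\cA U_j)(2^jx)$ for $x\ne0$. Since $\cA$ commutes with rotations and reflections, summation gives
\begin{equation}\label{eq:Au}
\cA u=V(r)\cos2\vartheta\,,\qquad|V(r)|+r|V'(r)|\le C/\ell\,,\qquad0<r\le1/4\,.
\end{equation}

\medskip
\noindent{\it Step 2.} Let $0<r\le1/4$. Put $\eps=1/\ell<1$, $\mathsf c=\cos2\vartheta$ and $\mathsf s=\sin2\vartheta$. In the orthonormal polar frame,
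\[
\nabla u=\eps\begin{pmatrix}(1+\eps)\mathsf c\\-2\mathsf s\end{pmatrix},\qquad
D^2u=\frac\eps r\,P\,,\qquad
P:=\begin{pmatrix}\eps(1+2\eps)\mathsf c&-2\eps\mathsf s\\-2\eps\mathsf s&-(3-\eps)\mathsf c\end{pmatrix}.
\]
Thus $1/\ell\le|\nabla u|\le2/\ell$ and $-\det P\ge\eps(\mathsf c^2+\eps\mathsf s^2)\ge\eps^2$. By \eqref{eq:Au}, $\nabla\cA u=(\eps/r)(k_1\mathsf c,k_2\mathsf s)$ with bounded $k_1,k_2$. The adjugate of $P$ maps $(k_1\mathsf c,k_2\mathsf s)$ to a vector of length at most $C(\mathsf c^2+\eps\mathsf s^2)$. Therefore
\begin{equation}\label{eq:inv}
\|(D^2u)^{-1}\|\le Cr\ell^3\,,\qquad|(D^2u)^{-1}\nabla\cA u|\le C\ell\,.
\end{equation}

\medskip
\noindent{\it Step 3.} On the circle $r=1/4$ we have $|\nabla u|\ge p_0:=1/\log4$, and $\nabla u$ has winding number $-1$ around the origin. Its Jacobian is negative in the punctured disc. By the degree formula, each $p$ with $0<|p|<p_0$ has exactly one preimage $X(p)$ in $B_{1/4}$. The map $X$ is smooth, and it extends continuously by $X(0)=0$. By \eqref{eq:Au} and \eqref{eq:inv}, the function $G:=(\cA u)\circ X$ satisfies
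\[
|G(p)|\le C|p|\,,\qquad|\nabla G(p)|\le C/|p|\,.
\]

Let $|y|\le|x|=r<1/16$, $p=\nabla u(x)$ and $q=\nabla u(y)$. Then $|p|\ge1/\ell$ and $|p|\vee|q|\le2/\ell<p_0$. If $|p-q|\le|p|/2$, integration along the segment gives $|G(p)-G(q)|\le C\ell|p-q|$. Otherwise $|G(p)-G(q)|\le C/\ell\le C|p-q|$. This proves the first inequality.

The curve $t\mapsto X(p+t(q-p))$ joins $x$ to $y$. By \eqref{eq:inv}, its speed is at most $Cr\ell^3|p-q|$ until it leaves $B(x,r/2)$. Hence $|x-y|\land(r/2)\le Cr\ell^3|p-q|$. Since $|x-y|\le2r$, the second inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isaacs}]
For a unit vector $\mathbf n$ and $\rho\in(0,1)$ put
\[
\cT_{\mathbf n,\rho}v(x):=\int_{\rho<|z|<1,\ z\cdot\mathbf n>0}\delta v(x,z)\,\frac{dz}{|z|^3}\,.
\]
The integral of $z|z|^{-3}$ over this half-annulus is $2\log(1/\rho)\,\mathbf n$. Since $u$ is Lipschitz,
\begin{equation}\label{eq:T}
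\Big|\cT_{\mathbf n,\rho}u(x)-\cT_{\mathbf n,\rho}u(y)+2\log(1/\rho)\,\mathbf n\cdot\big(\nabla u(x)-\nabla u(y)\big)\Big|\le C\,\frac{|x-y|}\rho\,.
\end{equation}
Also $\cT_{\mathbf n,\rho}u(0)=0$, because $\cos2\vartheta$ has mean zero on every half-circle. So \eqref{eq:T} gives $|\cT_{\mathbf n,\rho}u(y)|\le C$ whenever $|y|<1/16$ and $\rho\ge|y|^{1/2}$.

Let $r_0<1/16$ be small and $\Lambda$ large. For $0<|y|<r_0$ define
\[
\cL^{y,\mathbf n,\rho}:=\cA+\Lambda\,\cT_{\mathbf n,\,\rho\vee|y|^{1/2}}\,,\qquad
\cI v(x):=\sup_{0<|y|<r_0}\ \inf_{\mathbf n,\rho}\ \Big(\cL^{y,\mathbf n,\rho}v(x)-\cL^{y,\mathbf n,\rho}u(y)\Big)\,.
\]
The coefficients $\kappa$ of these operators take the values $1$ and $1+\Lambda$ and do not depend on $x$. The numbers $\cL^{y,\mathbf n,\rho}u(y)$ are uniformly bounded.

We claim that $\cI u(x)=0$ for $0<|x|<r_0$. The choice $y=x$ gives $\cI u(x)\ge0$. Let $y\ne x$, $r=|x|\vee|y|$, and $p=\nabla u(x)-\nabla u(y)$, which is non-zero by Lemma~\ref{lem:saddle}. Take $\mathbf n=p/|p|$ and $\rho=r^{1/2}$. By Lemma~\ref{lem:saddle} and \eqref{eq:T},
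\[
\cL^{y,\mathbf n,\rho}u(x)-\cL^{y,\mathbf n,\rho}u(y)\le\big(C\ell-\Lambda\ell+C\Lambda r^{1/2}\ell^3\big)|p|\,.
\]
This is negative if $Cr^{1/2}\ell^2\le1/2$ on $(0,r_0)$ and $\Lambda>2C$. The claim follows.

On $|x|\ge r_0/2$ the map $x\mapsto\delta u(x,\cdot)$ is bounded and Lipschitz into $L^1(\nu)$. Hence $f:=-\cI u$, with $f(0):=0$, is bounded and Lipschitz on $\RR^2$. The operator $\cH v:=\cI v+f$ has the required form, and $\cH u=0$ away from the origin. No $C^2$ function touches $u$ at the origin from above or from below. So $u$ is a stationary viscosity solution. Finally,
\[
\int|\delta u(0,z)|\,\nu(dz)\ge c\int_0^{1/4}\frac{dr}{r\log(1/r)}=\infty\,.
\]
By Lemma~\ref{lem:comp}, a classical solution with initial value $u$ would coincide with $u$. Therefore none exists.
\end{proof}

\appendix

\section{The regularized equation}\label{sec:app}

\begin{lemma}\label{lem:reg}
In the setting of Section~\ref{sec:approx}, for every $n$ and $T$ the problem $\partial_tu=\cH_nu$, $u(0,\cdot)=g_n$ has a classical solution in $C^1([0,T];C_b)\cap C([0,T];C^s)$ for some $s\in(\theta_1,2)$.
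\end{lemma}

\begin{proof}
Constants here may depend on $n$ and $T$. Fix $0<\eta<\beta\land(\theta_0-\alpha')\land(2-\theta_1)$. For $|z|<1$ we have
\[
|\delta v(x,z)|\le C\|v\|_{C^{\theta_0}}|z|^{\theta_0}\,,\qquad
|\delta v(x,z)-\delta v(y,z)|\le C\|v\|_{C^{\theta_0}}|z|^{\theta_0-\eta}|x-y|^\eta\,.
\]
By \eqref{eq:ell} and \eqref{set:ord}, the map $\cH\colon C^{\theta_0}\to BUC$ is Lipschitz, and it sends bounded sets to bounded subsets of $C^\eta$.

Let $P_t$ be the isotropic $\theta_1$-stable semigroup generated by $n^{-1}\cB$. Its kernel has integrable derivatives. Scaling and interpolation give, for $t\le T$,
\[
\|P_tv\|_{C^{\theta_0}}\le Ct^{-\theta_0/\theta_1}\|v\|_\infty\,,\qquad
\|P_tv\|_{C^{\theta_1+\eta/2}}\le Ct^{-1+\eta/(2\theta_1)}\|v\|_{C^\eta}\,.
\]
Both singularities are integrable. By the first bound, the right-hand side of
\[
u(t)=P_tg_n+\int_0^tP_{t-\tau}\,\cH u(\tau)\,d\tau
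\]
is a contraction on $C([0,T];C^{\theta_0})$ with the norm $\sup_te^{-kt}\|u(t)\|_{C^{\theta_0}}$, if $k$ is large. By the second bound, its fixed point is bounded in $C^{\theta_1+\eta/2}$. By interpolation, the fixed point is continuous with values in $C^s$ for $s=\theta_1+\eta/4$. Thus $\cB u$ and $\cH u$ belong to $C([0,T];BUC)$. It follows that $u\in C^1([0,T];BUC)$ and $\partial_tu=n^{-1}\cB u+\cH u$. Since $s>\theta_1$, the solution is classical.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{ADV} N.~Alibaud, J.~Droniou, and J.~Vovelle. Occurrence and non-appearance of shocks in fractal Burgers equations. {\em J. Hyperbolic Differ. Equ.}, 4:479--499, 2007.

\bibitem{BL} R.~F. Bass and D.~A. Levin. Harnack inequalities for jump processes. {\em Potential Anal.}, 17:375--388, 2002.

\bibitem{CDV} X.~Cabr\'e, S.~Dipierro, and E.~Valdinoci. The Bernstein technique for integro-differential equations. {\em Arch. Ration. Mech. Anal.}, 243:1597--1652, 2022.

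\bibitem{CS1} L.~Caffarelli and L.~Silvestre. Regularity theory for fully nonlinear integro-differential equations. {\em Comm. Pure Appl. Math.}, 62:597--638, 2009.

\bibitem{CS2} L.~Caffarelli and L.~Silvestre. The Evans--Krylov theorem for nonlocal fully nonlinear equations. {\em Ann. of Math. (2)}, 174:1163--1187, 2011.

\bibitem{CD1} H.~Chang-Lara and G.~D\'avila. H\"older estimates for non-local parabolic equations with critical drift. {\em J. Differential Equations}, 260:4237--4284, 2016.

\bibitem{CD2} H.~Chang-Lara and G.~D\'avila. $C^{\sigma,\alpha}$ estimates for concave, non-local parabolic equations with critical drift. {\em J. Integral Equations Appl.}, 28:373--394, 2016.

\bibitem{CZ} Z.-Q. Chen and X.~Zhang. Heat kernels and analyticity of non-symmetric jump diffusion semigroups. {\em Probab. Theory Related Fields}, 165:267--312, 2016.

\bibitem{CZZ} Z.-Q. Chen, X.~Zhang, and G.~Zhao. Supercritical SDEs driven by multiplicative stable-like L\'evy processes. {\em Trans. Amer. Math. Soc.}, 374:7621--7655, 2021.

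\bibitem{DKSV} M.~Dabkowski, A.~Kiselev, L.~Silvestre, and V.~Vicol. Global well-posedness of slightly supercritical active scalar equations. {\em Anal. PDE}, 7:43--72, 2014.

\bibitem{DJZ} H.~Dong, T.~Jin, and H.~Zhang. Dini and Schauder estimates for nonlocal fully nonlinear parabolic equations with drifts. {\em Anal. PDE}, 11:1487--1534, 2018.

\bibitem{DZ} H.~Dong and H.~Zhang. On Schauder estimates for a class of nonlocal fully nonlinear parabolic equations. {\em Calc. Var. Partial Differential Equations}, 58, Paper No.~40, 2019.

\bibitem{E} L.~C. Evans. Classical solutions of fully nonlinear, convex, second-order elliptic equations. {\em Comm. Pure Appl. Math.}, 35:333--363, 1982.

\bibitem{IL} H.~Ishii and P.-L. Lions. Viscosity solutions of fully nonlinear second-order elliptic partial differential equations. {\em J. Differential Equations}, 83:26--78, 1990.

\bibitem{Jin} P.~Jin. Heat kernel estimates for non-symmetric stable-like processes. arXiv:1709.02836.

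\bibitem{JX} T.~Jin and J.~Xiong. Schauder estimates for nonlocal fully nonlinear equations. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 33:1375--1407, 2016.

\bibitem{Kr} D.~Kriventsov. $C^{1,\alpha}$ interior regularity for nonlinear nonlocal elliptic equations with rough kernels. {\em Comm. Partial Differential Equations}, 38:2081--2106, 2013.

\bibitem{K} N.~V. Krylov. Boundedly inhomogeneous elliptic and parabolic equations. {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 46:487--523, 1982.

\bibitem{MS} J.~Minecki and K.~Szczypkowski. Non-symmetric L\'evy-type operators. arXiv:2112.13101.

\bibitem{Mou} C.~Mou. Semiconcavity of viscosity solutions for a class of degenerate elliptic integro-differential equations in $\mathbb R^n$. {\em Indiana Univ. Math. J.}, 65:1891--1920, 2016.

\bibitem{NV} N.~Nadirashvili and S.~Vl\u adu\c t. Nonclassical solutions of fully nonlinear elliptic equations. {\em Geom. Funct. Anal.}, 17:1283--1296, 2007.

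\bibitem{RTW} X.~Ros-Oton, C.~Torres-Latorre, and M.~Weidner. Semiconvexity estimates for nonlinear integro-differential equations. {\em Comm. Pure Appl. Math.}, 78, 2025.

\bibitem{Se} J.~Serra. $C^{\sigma+\alpha}$ regularity for concave nonlocal fully nonlinear elliptic equations with rough kernels. {\em Calc. Var. Partial Differential Equations}, 54:3571--3601, 2015.

\bibitem{Si1} L.~Silvestre. H\"older estimates for solutions of integro-differential equations like the fractional Laplace. {\em Indiana Univ. Math. J.}, 55:1155--1174, 2006.

\bibitem{Si2} L.~Silvestre. On the differentiability of the solution to the Hamilton--Jacobi equation with critical fractional diffusion. {\em Adv. Math.}, 226:2020--2039, 2011.

\bibitem{Sz} K.~Szczypkowski. Fundamental solution for super-critical non-symmetric L\'evy-type operators. arXiv:1807.04257.

\end{thebibliography}

\end{document}
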